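\documentclass[reprint,eqsecnum,floats,aps,amsmath,amssymb,nofootinbib,prd,onecolumn]{revtex4-2}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\n}{\mathfrak{n}}
\newcommand{\cm}{\underline{c}_{\,l}}
\newcommand{\Exc}{\mathcal{E}}
\newcommand{\zo}{z^{\mathrm{o}}}

\begin{document}

\title{Sharp conditions for the unitary implementability of Darboux transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when the Darboux transformations of the gauge invariant perturbations of a nonrotating black hole are unitary in the privileged Fock representation of the interior. Unitarity was recently obtained for Riccati constants $c_l$ that grow as a power of the angular momentum higher than $l^5$, assuming an asymptotic form for the solution of the Riccati equation. Without any such assumption, we prove that unitarity at almost every instant is equivalent to $\sum_l l^2/c_l<\infty$, so that the true threshold is $l^3$. We also derive a necessary and sufficient condition for finite chains of transformations, and show that no growth condition is needed if the final representation is adapted to the final potential. In the Schwarzschild interior, regularity alone forces the constants to grow at least as $l^8$. Consequently, every finite chain of Darboux transformations that is regular in this interior is unitarily implementable, except on a set of instants of Hausdorff dimension at most $1/4$. This set is empty if the zeros of the Riccati solutions do not accumulate, and the value $1/4$ is attained. On interiors with bounded potentials, in contrast, there exist globally regular transformations that are not unitary.
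\end{abstract}

\maketitle

\section{Introduction}

The linear perturbations of a nonrotating black hole (BH) can be encoded in gauge invariant master functions, which obey wave equations with a potential that depends on the angular momentum $l$. The best known cases are the Regge-Wheeler and Zerilli equations \cite{RW,Ze}. They are linked by the Chandrasekhar transformation \cite{Chandra}, which is responsible for the isospectrality of the axial and polar sectors. This map is one of infinitely many Darboux transformations (DTs) \cite{Darboux,Glampe,LS}, each of them specified by a constant $c_l$ and a solution $g_l$ of a Riccati equation for every $l$. Further master equations are reached by iterating DTs in chains \cite{Crum}.

In the BH interior, the radial coordinate is a time and the modes of the master functions are time-dependent oscillators. The DTs then become canonical transformations \cite{Gpap,GRG}. This Hamiltonian description accommodates effective backgrounds, like those of loop quantum cosmology \cite{AOS}, and has been used to examine the fate of isospectrality on them \cite{Iso}. It also leads to a preferred quantization, because invariance under the spatial symmetries and unitarity of the Heisenberg dynamics single out one class of Fock representations \cite{GnR,Beatles}. Since there are infinitely many modes, a canonical transformation need not be unitary in that class. Master functions that are classically interchangeable might therefore define different quantum theories.

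This question was raised by Mena Marug\'an, Torres-Caballeros, and Velhinho \cite{MTV}, whose work is our starting point and, to our knowledge, the only previous study of the problem. They computed the Bogoliubov coefficients of a DT and showed that it is unitarily implementable if $c_l$ grows as a power of $l$ higher than five. Their argument assumes that the derivative of $g_l$ is subdominant, an assumption motivated by solving the Riccati equation order by order. It was left open whether some growth of $c_l$ is necessary, whether the actual solutions of the Riccati equation behave as assumed, and what happens for chains.

Our first aim is to replace this sufficient condition with an exact one. We show that a DT is unitarily implementable at almost every instant if and only if $\sum_l l^2/c_l$ converges. All that is required of $g_l$ is that it have no poles in the interval under consideration. For a chain, the condition is the convergence of $\sum_l (v_l-V_l)^2/l^2$, where $V_l$ and $v_l$ are the initial and final potentials, and we express it in terms of the Riccati constants. It holds outside an explicit set of instants, which is governed by the zeros of the Riccati solutions. The difference of potentials, which tends to zero under the hypotheses of Ref.~\cite{MTV}, may thus grow as any power of $l$ below $1/2$. We also identify the origin of the obstruction, which disappears when the final variables are quantized in a representation adapted to their own potential.

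Our second aim is to remove the growth hypothesis altogether in General Relativity. We prove that any finite chain that is regular in the Schwarzschild interior has constants of order $l^8$ or higher. Hence all such chains are unitarily implementable, apart from a set of instants of Hausdorff dimension at most $1/4$. This last qualification cannot be dropped or improved, even for a single DT with the constants of the Chandrasekhar transformation.

The paper is arranged as follows. Section~\ref{Setup} introduces the master equation and the chains of DTs, and Sec.~\ref{Fock} the Fock representations. In Sec.~\ref{Asymp} we derive estimates valid for all regular solutions of the Riccati equations. The results on unitarity are stated and proved in Sec.~\ref{Unit}. Section~\ref{Optimal} provides examples showing that they are optimal, and Sec.~\ref{Conclusions} contains the conclusions. We use Planck units.

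\section{Perturbed black holes and chains of Darboux transformations}\label{Setup}

We begin by collecting the elements of the Hamiltonian formalism of Refs.~\cite{Gpap,GRG,MTV} that we will need.

\subsection{The background and the master equation}

The interior is a Kantowski-Sachs spacetime with sections $S^1\times S^2$, where the circle has period $L_0$. It is described by triad variables $p_b$ and $p_c$, and by the products $\Omega_b$ and $\Omega_c$ of these with their conjugate connection variables, divided by $L_0$. We call $t$ the tortoise time and denote its derivative with a dot. In a real basis, the modes are labeled by $\n=(n,l,m)$, with $n\in\mathbb{Z}$, $l\geq2$, and $|m|\leq l$. We set $\omega_n=2\pi|n|/L_0$ and $\lambda=l(l+1)$. After a constant rescaling, the Cunningham-Price-Moncrief variables $(\phi_\n,\Pi_\n)$ have unit Poisson bracket and satisfy
\begin{equation}\label{master}
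\dot\phi_\n=\Pi_\n,\qquad \dot\Pi_\n=-(\omega_n^2-V_l)\,\phi_\n,
\end{equation}
with the Regge-Wheeler potential
\begin{equation}\label{pot}
V_l=-\lambda F-U,\qquad F=\frac{p_b^2}{L_0^2p_c^2},\qquad U=\frac{6\Omega_b\Omega_c}{p_c^2}.
\end{equation}
We only assume that $F$ and $U$ are smooth on an open interval $I$, with $F$ positive and not constant. Classical and effective backgrounds are therefore treated together. For the Schwarzschild solution of mass $M$, with $f=1-2M/r$ and $0<r<2M$, one has
\begin{equation}\label{Schw}
dt=\frac{dr}{f},\qquad F=-\frac{f}{r^2},\qquad U=\frac{6Mf}{r^3}.
\end{equation}

\subsection{Canonical Darboux transformations and their chains}

A DT on $I$ consists, for each $l$, of a constant $c_l>0$ and a real solution $g_l$, smooth on all of $I$, of the Riccati equation
\begin{equation}\label{Riccati}
\dot g_l=g_l^2-Q_l,\qquad Q_l=c_l+V_l .
\end{equation}
It acts on the pair $(\phi_\n,\Pi_\n)$ by the symplectic matrix
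\begin{equation}\label{D}
\mathscr{D}_{nl}=-\frac{1}{\sqrt{E}}
\begin{pmatrix} g_l & 1\\ g_l^2-E & \;g_l\end{pmatrix},\qquad E=\omega_n^2+c_l .
\end{equation}
The positivity of $c_l$ is just the condition for this matrix to be real and finite for all $n$. Differentiating and using Eq.~\eqref{Riccati}, one checks that $\mathscr{D}_{nl}$ sends the solutions of Eq.~\eqref{master} to solutions of the same equation with potential $V_l+2\dot g_l$. More generally, the map $\phi\mapsto\dot\phi+g_l\phi$ has this property for any real value of $\omega_n^2$.

A chain of length $N$, with $N$ independent of $l$, is a composition of $N$ DTs on $I$. Its $j$th step has data $(c_l^{(j)},g_l^{(j)})$ that solve Eq.~\eqref{Riccati} for the potential $V_l^{(j-1)}$, where
\begin{equation}
V_l^{(0)}=V_l,\qquad V_l^{(j)}=V_l^{(j-1)}+2\dot g_l^{(j)} .
\end{equation}
We write $v_l=V_l^{(N)}$ for the final potential and $\cm=\min_j c_l^{(j)}$ for the smallest constant. A single DT corresponds to $N=1$. No relation is imposed between the data for different values of $l$.

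In what follows, $A\lesssim B$ means $A\leq CB$ with a constant $C$ independent of the mode labels, and $A\asymp B$ means that both $A\lesssim B$ and $B\lesssim A$. The constant may depend on the background, the chain, the instant or compact interval considered, and the order of the derivatives involved.

\section{Unitarity conditions}\label{Fock}

At a given instant, any family $z$ of complex numbers $z_{nl}$ with positive real part defines a Fock representation, with annihilation variables
\begin{equation}\label{az}
a_\n[z]=\frac{z_{nl}\phi_\n+i\Pi_\n}{\sqrt{2\,\mathrm{Re}\,z_{nl}}} .
\end{equation}
We will often omit the mode labels. Let us define
\begin{equation}\label{Wh}
W=\sqrt{\omega_n^2+\lambda F},\qquad h=\frac{\dot W}{2W}=\frac{\lambda\dot F}{4W^2},\qquad k=\sqrt{\omega_n^2+\lambda}.
\end{equation}
In this notation, the oscillator-adapted variables of Ref.~\cite{MTV} are $\sqrt{W/k}\,\phi$ and $\sqrt{k/W}\,(\Pi+h\phi)$. Their massless annihilation variable is $\sqrt{k/2}$ times the former plus $i/\sqrt{2k}$ times the latter. This is Eq.~\eqref{az} with
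\begin{equation}
\zo=W+ih .
\end{equation}
We call $\zo$ the massless representation. The evolution \eqref{master} is unitarily implementable in it, and it belongs to the privileged class mentioned in the Introduction \cite{GnR,MTV}. Our conclusions about $\zo$ hold for every member of that class.

Consider now a real symplectic map that acts mode by mode and does not depend on $m$. The annihilation variable $a_\n[\tilde z]$ of the transformed pair can be written as $\alpha_{nl}a_\n[z]+\beta_{nl}a_\n^*[z]$. By Shale's theorem \cite{Shale,HR}, this relation is realized by a unitary operator between the two Fock spaces if and only if
\begin{equation}\label{HS}
\sum_l\mathcal{N}_l<\infty,\qquad \mathcal{N}_l=(2l+1)\sum_n|\beta_{nl}|^2 .
\end{equation}
We then say that the map is implementable from $z$ to $\tilde z$. This property is preserved under composition and inversion. When no representations are mentioned, it is understood that $z=\tilde z=\zo$, which is the notion studied in Ref.~\cite{MTV}.

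By Eq.~\eqref{az}, the coefficient of $a^*[z]$ in a combination $A\phi+iB\Pi$ is $(A-zB)/\sqrt{2\,\mathrm{Re}\,z}$. For the DT \eqref{D} and for the identity map, this gives respectively
\begin{equation}\label{betas}
\beta^{\mathscr{D}}=-\frac{g\,(\tilde z-z)+i\,(g^2-E+z\tilde z)}{2\sqrt{E\;\mathrm{Re}\,z\;\mathrm{Re}\,\tilde z}},\qquad\qquad
\beta^{\mathrm{id}}=\frac{\tilde z-z}{2\sqrt{\mathrm{Re}\,z\;\mathrm{Re}\,\tilde z}} .
\end{equation}
Finally, since $W^2\asymp n^2+l^2$, we have
\begin{equation}\label{sums}
|h|\lesssim \frac{l^2}{W^2}\lesssim1,\qquad\qquad \sum_nW^{-2p}\asymp l^{1-2p}\quad(p\geq1),
\end{equation}
where the last relation follows by comparison with an integral.

\section{Asymptotic analysis of the Riccati equation}\label{Asymp}

In this section we show that the mere existence of a chain on $I$ controls its behavior for large $l$. The tools are the classical comparison theorems for differential equations \cite{Hartman}.

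\subsection{A lower bound on the constants}

We first prove that, for every compact interval $J\subset I$ of length $|J|>0$,
\begin{equation}\label{Sturm}
\cm>\gamma,\qquad\text{where}\quad \gamma=\min_J(-V_l)-\frac{N^2\pi^2}{|J|^2}.
\end{equation}
The argument tracks zeros along the chain, in the spirit of Ref.~\cite{Crum}. Let $\psi$ be a nontrivial real solution of $\ddot\psi=(V_l+\gamma)\psi$ that vanishes at the left end of $J$. Since $-(V_l+\gamma)\geq N^2\pi^2/|J|^2$ on $J$, Sturm's comparison theorem gives at least $N+1$ zeros of $\psi$ in $J$. Let $(c,g)$ be the data of the first step, and put $\tilde\psi=\dot\psi+g\psi$. This function is not identically zero, because it equals $\dot\psi\neq0$ at the zeros of $\psi$. Integrating by parts between two of those zeros, and using Eq.~\eqref{Riccati}, we obtain
\begin{equation}
0<\int\tilde\psi^2\,dt=\int\left[\dot\psi^2+(g^2-\dot g)\psi^2\right]dt=(c-\gamma)\int\psi^2\,dt .
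\end{equation}
Hence $c>\gamma$. Moreover, $\tilde\psi\exp(\int g\,dt)$ is the derivative of $\psi\exp(\int g\,dt)$, so $\tilde\psi$ has at least $N$ zeros by Rolle's theorem. It solves the same equation as $\psi$, with $V_l^{(1)}$ in place of $V_l$. We can therefore iterate. At the $j$th step there remain at least $N+2-j\geq2$ zeros, and Eq.~\eqref{Sturm} follows.

Dividing by $\lambda$, letting $l\to\infty$, and then shrinking $J$ to an arbitrary point, we get
\begin{equation}\label{cstar}
c_*\equiv\liminf_{l\to\infty}\frac{\cm}{\lambda}\geq\sup_IF .
\end{equation}
In particular, $\cm\gtrsim l^2$ for every chain. We introduce the open set
\begin{equation}
I_*=\{t\in I:\;F(t)<c_*\}.
\end{equation}
It contains every instant that is not an absolute maximum of $F$, and it is all of $I$ if $\cm/l^2\to\infty$.

\subsection{Estimates away from the zeros}\label{Away}

For constant $Q=c$, the regular solutions of Eq.~\eqref{Riccati} on the real line are $\pm\sqrt c$ and $-\sqrt c\,\tanh[\sqrt c\,(t-t_0)]$. Only the first two have a small derivative everywhere, but the others approach them outside a thin layer around their zero. We will see that the general situation is similar, with layers of width
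\begin{equation}
d_l=\frac{\ln^2\cm}{\sqrt{\cm}} .
\end{equation}

Take $l$ large and $c\geq\cm$. Suppose that $g$ solves $\dot g=g^2-Q$ and has no zeros on $[t-d_l,t+d_l]$, and that on this interval
\begin{equation}\label{Qhyp}
Q\asymp c,\qquad\qquad |\partial_t^iQ|\lesssim l^2\quad(i\geq1).
\end{equation}
We claim that
\begin{equation}\label{gest}
|g(t)|\asymp\sqrt c,\qquad\qquad |\partial_t^ig(t)|\lesssim\frac{l^2}{\sqrt c}\quad(i\geq1),
\end{equation}
with constants that depend only on those in Eq.~\eqref{Qhyp} and in the bound $\cm\gtrsim l^2$.

The reflection $g(s)\to-g(2t-s)$, $Q(s)\to Q(2t-s)$ preserves the equation, so we may take $g>0$. Write $\mu^2\leq Q\leq\nu^2$, with $\mu\asymp\nu\asymp\sqrt c$. The function $x^{-1/2}\ln^2x$ decreases for large $x$, and so $\sqrt c\,d_l\geq\ln^2c$. In particular, $\mu d_l\geq2$ for large $l$. Fix $s\in[t,t+d_l/2]$ and put $b=s+d_l/2$. As a function of $s'$, the expression $\mu\tanh[\mu(b-s')]$ solves $\dot y=y^2-\mu^2$ and vanishes at $b$. Since $\dot g\leq g^2-\mu^2$, if $g$ were below it at $s$ it would stay below, and would have a zero in $[s,b]$. Likewise, $\nu\coth[\nu(b-s')]$ solves $\dot y=y^2-\nu^2$ and diverges at $b$. Since $\dot g\geq g^2-\nu^2$, if $g$ were above it at $s$ it would have a pole in $[s,b]$. Both possibilities are excluded. Using $\tanh1>1/2$, we conclude that
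\begin{equation}\label{gbound}
\frac{\mu}{2}\leq g\leq2\nu\qquad\text{on }[t,t+d_l/2].
\end{equation}

Next, the derivatives $w_i=\partial_t^ig$, with $i\geq1$, satisfy the linear equations
\begin{equation}
\dot w_i=2g\,w_i+P_i,\qquad P_i=\sum_{i'=1}^{i-1}\binom{i}{i'}w_{i'}w_{i-i'}-\partial_t^iQ .
\end{equation}
Let $s_i=t+2^{-i}d_l$. We show by induction that $|w_i|\lesssim l^2/\sqrt c$ on $[t,s_{i+1}]$. Assume this for all orders lower than $i$, which is no assumption if $i=1$. On $[t,s_i]$ we then have $|P_i|\lesssim l^4/c+l^2\lesssim l^2$. We also have the crude bound $|w_i|\lesssim c$ there, because $w_1=g^2-Q$, and $w_i=2gw_{i-1}+P_{i-1}$ for $i\geq2$. Integration backwards from $s_i$ gives
\begin{equation}
w_i(s)=w_i(s_i)\,e^{-2\int_s^{s_i}g}-\int_s^{s_i}P_i(s')\,e^{-2\int_s^{s'}g}\,ds' .
\end{equation}
For $s\in[t,s_{i+1}]$, Eq.~\eqref{gbound} then implies
\begin{equation}
|w_i(s)|\lesssim c\,\exp\left(-2^{-i-1}\mu d_l\right)+\frac{l^2}{\mu}.
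\end{equation}
Since $\mu d_l\gtrsim\ln^2c$, the first term decays faster than any power of $c$. This completes the induction and proves Eq.~\eqref{gest}.

\subsection{Ordinary and exceptional instants}\label{Ordinary}

We call $t\in I_*$ \emph{exceptional} if, for infinitely many $l$, one of the functions $g_l^{(j)}$ has a zero in $[t-Nd_l,t+Nd_l]$. The set of these instants is denoted by $\Exc$, and the remaining instants of $I_*$ are called \emph{ordinary}. Since $d_l\to0$, the set $\Exc$ is empty if the zeros do not accumulate in $I$, by which we mean that each compact subset of $I$ contains zeros for only finitely many $l$.

We will prove two facts. First, at any ordinary instant, for large $l$, every step of the chain satisfies
\begin{equation}\label{ord}
c_l^{(j)}-\lambda F\asymp c_l^{(j)},\qquad
|g_l^{(j)}|\asymp\sqrt{c_l^{(j)}},\qquad
|\partial_t^{i+1}g_l^{(j)}|\lesssim\frac{l^2}{\sqrt{c_l^{(j)}}}\lesssim l,\qquad
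|\partial_t^i(V_l^{(j)}+\lambda F)|\lesssim l,
\end{equation}
for all $i\geq0$. Second, the Hausdorff dimension of $\Exc$ obeys
\begin{equation}\label{dim}
\dim_{\mathrm H}\Exc\leq2\theta\qquad\text{whenever}\qquad\sum_l(\cm)^{-\theta}<\infty .
\end{equation}

Fix a compact interval $K\subset I_*$ and take $l$ large. The first relation in Eq.~\eqref{ord} holds on $K$ because $\max_KF<c_*$. Define $l$-dependent sets $G_0=K\supset G_1\supset\dots\supset G_N$ as follows: $t\in G_j$ if $[t-d_l,t+d_l]$ is contained in $G_{j-1}$ and contains no zero of $g_l^{(j)}$. The last bound in Eq.~\eqref{ord} is trivial for $V_l^{(0)}$ on $G_0$. Suppose that it holds uniformly for $V_l^{(j-1)}$ on $G_{j-1}$. Then $Q=c_l^{(j)}+V_l^{(j-1)}$ satisfies Eq.~\eqref{Qhyp} on that set, with $c=c_l^{(j)}$. Equation~\eqref{gest} gives the bounds on $g_l^{(j)}$ uniformly on $G_j$, and these imply the bound on $V_l^{(j)}=V_l^{(j-1)}+2\dot g_l^{(j)}$. By induction, Eq.~\eqref{ord} holds on $G_N$ for all $j$. Now, if $t$ is ordinary and interior to $K$, then for large $l$ the closed interval of radius $(N-j)d_l$ around $t$ lies in $G_j$ for $j=0,\dots,N$. Hence $t\in G_N$, which proves the first fact.

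For the second, note that $\dot g_l^{(j)}=-Q<0$ at any zero of $g_l^{(j)}$ in $G_{j-1}$. Each connected component of $G_{j-1}$ thus contains at most one zero. It gives rise to at most two components of $G_j$, and the part removed from it lies within a distance $d_l$ of that zero or of its two ends. Consequently, $K\setminus G_N$ lies within a distance $d_l$ of fewer than $3\cdot2^N$ points. All the zeros in $K$ belong to $K\setminus G_N$. So, for any $l_0$, the exceptional instants interior to $K$ are covered by a family that contains, for each $l\geq l_0$, at most $3\cdot2^N$ intervals of length $2(N+1)d_l$. Their $s$-dimensional Hausdorff measure vanishes if $\sum_ld_l^{\,s}<\infty$, and this is the case for every $s>2\theta$. The interiors of countably many intervals $K$ cover $I_*$, and Eq.~\eqref{dim} follows.

\section{Unitary implementability}\label{Unit}

\subsection{The threshold for a single transformation}\label{Single}

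We will now prove the following statement for an arbitrary DT on $I$. \emph{If
\begin{equation}\label{main}
\sum_l\frac{l^2}{c_l}<\infty,
\end{equation}
the DT is unitarily implementable at every instant of $I\setminus\Exc$, and $\dim_{\mathrm H}\Exc\leq2/3$. If the series diverges, the DT is not implementable at any instant with $\dot F\neq0$. In particular, Eq.~\eqref{main} is necessary and sufficient for implementability at almost every instant.}

Set $z=\tilde z=\zo$ in Eq.~\eqref{betas}. The Riccati equation gives $g_l^2-E+W^2=\dot g_l-U$, and therefore
\begin{equation}\label{beta0}
\beta_{nl}=\frac{1}{\sqrt{\omega_n^2+c_l}}\left[h-\frac{i}{2W}\left(\dot g_l-U-h^2\right)\right].
\end{equation}
This is the coefficient found in Ref.~\cite{MTV}. Notice, however, that the contributions of order $l^2$ from $V_l$ and $W^2$ have canceled exactly. The exponent five of that reference arises from estimating a term of this order.

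Using $\omega_n^2+c_l\geq c_l$ and Eq.~\eqref{sums}, we obtain, for all $l$ and at any instant,
\begin{equation}\label{upper}
\mathcal{N}_l\lesssim\frac{l}{c_l}\sum_n\left[\frac{l^4}{W^4}+\frac{1+\dot g_l^2}{W^2}\right]\lesssim\frac{l^2+\dot g_l^2}{c_l}.
\end{equation}
For a lower bound, suppose that $\dot F\neq0$ and keep only the modes with $1\leq|n|\leq l$. For them $W\asymp l$, $|h|\asymp1$, and $\omega_n^2+c_l\lesssim l^2+c_l$. The squared norm of the bracket in Eq.~\eqref{beta0} is then at least a constant times $1+\dot g_l^2/l^2$. Hence
\begin{equation}\label{lower}
\mathcal{N}_l\gtrsim\frac{l^2+\dot g_l^2}{l^2+c_l}.
\end{equation}
If $\sum_l\mathcal{N}_l$ converges, the right-hand side tends to zero, so that $c_l\geq l^2$ for large $l$ and the two bounds are comparable. Thus, at any instant with $\dot F\neq0$, exceptional or not, the DT is implementable if and only if
\begin{equation}\label{pointwise}
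\sum_l\frac{l^2+\dot g_l^2}{c_l}<\infty .
\end{equation}
This establishes the necessity of Eq.~\eqref{main}.

Conversely, Eq.~\eqref{main} implies $c_l/l^2\to\infty$, so that $I_*=I$. At ordinary instants $|\dot g_l|\lesssim l$ by Eq.~\eqref{ord}, and Eq.~\eqref{upper} gives implementability. Finally, for $1/3<\theta<1$, H\"older's inequality yields
\begin{equation}
\sum_lc_l^{-\theta}\leq\left(\sum_l\frac{l^2}{c_l}\right)^{\theta}\left(\sum_ll^{-2\theta/(1-\theta)}\right)^{1-\theta}<\infty .
\end{equation}
Then Eq.~\eqref{dim} shows that $\dim_{\mathrm H}\Exc\leq2/3$, and the statement is proved. For $c_l\asymp l^p$, the condition is $p>3$.

\subsection{Representations adapted to the potential}\label{Adapted}

The massless representation is built from the frequency $W$, which only involves the leading part $-\lambda F$ of the potential. Let us repeat its construction with the full frequency of a master equation with potential $v$. This gives
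\begin{equation}\label{zv}
z[v]=X+iY,\qquad X=\sqrt{\omega_n^2-v},\qquad Y=\frac{\dot X}{2X},
\end{equation}
which are the usual WKB data for an adiabatic vacuum \cite{Parker,LR}. At an ordinary instant, all the potentials of a chain satisfy $|X^2-W^2|\lesssim l\lesssim W$. Therefore
\begin{equation}\label{XY}
X\asymp W,\qquad\qquad |Y|=\frac{|\dot v|}{4X^2}\lesssim1,
\end{equation}
except for finitely many modes. These do not affect unitarity, and we assign them the value $\zo$.

We will show that, \emph{at every ordinary instant, every chain is unitarily implementable from the massless representation to $z[v_l]$, with no condition on its constants.}

Consider one step, with data $(c,g)$. Let $X+iY$ and $\tilde X+i\tilde Y$ be the values of Eq.~\eqref{zv} for its initial and final potentials. The change of potential and the Riccati equation can be written as
\begin{equation}\label{ids}
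2\dot g=X^2-\tilde X^2,\qquad\qquad g^2-E=-\tfrac12\left(X^2+\tilde X^2\right).
\end{equation}
The numerator of $\beta^{\mathscr{D}}$ in Eq.~\eqref{betas} is then $\mathcal{R}+i\mathcal{I}$, with
\begin{equation}
\mathcal{R}=g(\tilde X-X)-X\tilde Y-\tilde XY,\qquad\qquad
\mathcal{I}=g(\tilde Y-Y)-\tfrac12(\tilde X-X)^2-Y\tilde Y .
\end{equation}
The individual terms of $\mathcal{R}$ can be of order $l$, but they cancel at that order. Indeed, the derivative of the second identity in Eq.~\eqref{ids}, combined with the first, gives $g(\tilde X^2-X^2)=2(X^2Y+\tilde X^2\tilde Y)$. Eliminating $g$ with this relation, we get
\begin{equation}
\mathcal{R}=\frac{X-\tilde X}{X+\tilde X}\left[(2X+\tilde X)Y-(2\tilde X+X)\tilde Y\right].
\end{equation}
The first identity in Eq.~\eqref{ids} also implies
\begin{equation}
X-\tilde X=\frac{2\dot g}{X+\tilde X},\qquad\qquad \tilde Y-Y=\frac{4Y\dot g-\ddot g}{2\tilde X^2}.
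\end{equation}
At a fixed instant, the upper bounds in Eq.~\eqref{ord} extend to all $l$ by enlarging the constants. Together with Eq.~\eqref{XY}, they give $|X-\tilde X|\lesssim l/W\lesssim1$ and $|g(\tilde Y-Y)|\lesssim l^2/W^2\lesssim1$. So $\mathcal{R}$ and $\mathcal{I}$ are bounded, and
\begin{equation}
|\beta^{\mathscr{D}}|^2\lesssim\frac{1}{c\,W^2},\qquad\qquad \mathcal{N}_l\lesssim\frac1c\lesssim\frac{1}{l^2}.
\end{equation}
The last inequality is a consequence of regularity, by Eq.~\eqref{cstar}. Each step is thus implementable between the adapted representations, and the chain is implementable from $z[V_l]$ to $z[v_l]$.

It remains to compare adapted and massless representations. Write any of the potentials of the chain as $v=-\lambda F-u_l$, where $|u_l|+|\dot u_l|\lesssim l$. Then $X-W=u_l/(X+W)$ and $Y-h=(\dot u_l-4hu_l)/(4X^2)$, and Eq.~\eqref{betas} gives
\begin{equation}
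|\beta^{\mathrm{id}}|^2\asymp\frac{u_l^2}{W^4}+\frac{(\dot u_l-4hu_l)^2}{W^6}.
\end{equation}
By Eq.~\eqref{sums}, the contribution of the first term to $\mathcal{N}_l$ is comparable to $u_l^2/l^2$, while that of the second is $\mathcal{O}(l^{-2})$. We conclude that
\begin{equation}\label{equiv}
z[v]\ \text{and}\ \zo\ \text{are unitarily equivalent}\quad\Longleftrightarrow\quad\sum_l\frac{u_l^2}{l^2}<\infty .
\end{equation}
For the Regge-Wheeler potential, $u_l=U$ does not depend on $l$. Hence $z[V_l]$ is equivalent to $\zo$, and our claim follows.

The evolution of the final master variables is the evolution \eqref{master} composed with the chain at the final time and with its inverse at the initial time. Since the former is implementable in the massless representation, the final dynamics is implementable in the representation $z[v_l]$ between any two ordinary instants.

\subsection{Chains in the massless representation}\label{Chains}

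We can now settle the case of chains. Let $\sigma_l^{(j)}$ be the sign of $g_l^{(j)}$ at the instant considered. \emph{At every ordinary instant, the unitary implementability of a chain is equivalent to each of the two conditions}
\begin{equation}\label{chain}
\sum_l\frac{(v_l-V_l)^2}{l^2}<\infty,\qquad\qquad
\sum_l\left[\,l\,\dot F\sum_{j=1}^N\frac{\sigma_l^{(j)}}{\sqrt{c_l^{(j)}-\lambda F}}\right]^2<\infty .
\end{equation}
The second series starts at a value of $l$ large enough for Eq.~\eqref{ord} to hold.

Indeed, the chain is implementable from $\zo$ to $z[v_l]$. It is therefore implementable from $\zo$ to $\zo$ exactly when $z[v_l]$ and $\zo$ are equivalent. We apply Eq.~\eqref{equiv} with $u_l=U+V_l-v_l$. Bounded contributions to $u_l$ do not affect the convergence, so we obtain the first condition. To reach the second, we use the Riccati equation of each step, its derivative, and Eq.~\eqref{ord}:
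\begin{equation}
g^2=Q+\dot g=c-\lambda F+\mathcal{O}(l),\qquad\qquad 2g\dot g=\dot Q+\ddot g=-\lambda\dot F+\mathcal{O}(l).
\end{equation}
The first relation gives $1/g=\sigma(c-\lambda F)^{-1/2}[1+\mathcal{O}(l/c)]$. Substituting it in the second, we find
\begin{equation}
2\dot g=-\frac{\sigma\lambda\dot F}{\sqrt{c-\lambda F}}+\mathcal{O}\left(\frac{l}{\sqrt c}+\frac{l^3}{c^{3/2}}\right).
\end{equation}
The remainder is bounded because $c\gtrsim l^2$. Summing over the steps, we see that the two conditions in Eq.~\eqref{chain} are equivalent.

\subsection{The Schwarzschild interior}\label{Classical}

Let the background be given by Eq.~\eqref{Schw}, and let $I$ correspond to $0<r<r_0$, with $r_0\leq2M$. We impose no boundary conditions at either end of $I$. We will prove that \emph{every finite chain of DTs on $I$ is unitarily implementable at all instants outside $\Exc$, and that $\dim_{\mathrm H}\Exc\leq1/4$. If the zeros of its Riccati solutions do not accumulate in $I$, the chain is implementable at every instant.}

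The reason is that the Regge-Wheeler potential has a very deep well near the singularity.\footnote{The interior potential is known to support bound states with imaginary frequency. See Ref.~\cite{Firouzjahi} and the works cited there.} In terms of $x=\lambda r/M$,
\begin{equation}\label{well}
-V_l=\frac{\lambda^3}{M^2}\left(\frac{2\lambda}{x}-1\right)\frac{x-6}{x^3},\qquad\qquad |dt|=\frac{M}{\lambda}\,\frac{x\,|dx|}{2\lambda-x}.
\end{equation}
Let $J$ be the interval $a\leq x\leq2a$, with $a=(24N)^2$. For large $l$ it is contained in $I$, and $12\leq x\leq\lambda$ on it. Thus $2\lambda/x-1\geq\lambda/x$ and $x-6\geq x/2$ there, and we get
\begin{equation}
\min_J(-V_l)\geq\frac{\lambda^4}{16M^2a^3},\qquad\qquad |J|\geq\frac{3Ma^2}{4\lambda^2}.
\end{equation}
The bound \eqref{Sturm} holds for each $l$ separately, so we may use it with this $l$-dependent interval. It gives
\begin{equation}\label{l8}
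\cm>\frac{\lambda^4}{M^2a^3}\left(\frac1{16}-\frac{\pi^2}{324}\right)>\frac{l^4(l+1)^4}{32\,(24N)^6M^2}
\end{equation}
for all large $l$. It follows that $I_*=I$, and that the terms of the second series in Eq.~\eqref{chain} are $\mathcal{O}(l^{-6})$. The chain is therefore implementable at every instant outside $\Exc$. Besides, Eq.~\eqref{dim} applies for all $\theta>1/8$, so that $\dim_{\mathrm H}\Exc\leq1/4$. This completes the proof.

The Chandrasekhar transformation \cite{Chandra,Iso} corresponds to
\begin{equation}\label{Chandra}
c_l=\left[\frac{\lambda(\lambda-2)}{12M}\right]^2,\qquad\qquad g_l=\sqrt{c_l}+\frac{6Mf}{r\,[(\lambda-2)r+6M]} .
\end{equation}
It is regular in the whole interior, and its zeros do not accumulate there. So it is implementable at all instants, in agreement with Ref.~\cite{MTV}. It also shows that the power of $l$ in Eq.~\eqref{l8} is optimal. By placing it at the beginning of a chain, we see that the result of this subsection holds as well for chains that start from the Zerilli equation.

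\section{Optimality of the conditions}\label{Optimal}

We finally show by examples that the failures of unitarity allowed by our results do occur. All of them rest on one construction. Suppose that $Q_l>0$ on $I$ and choose any $t_l\in I$. The solution of $\ddot\psi=Q_l\psi$ with $\psi(t_l)=1$ and $\dot\psi(t_l)=0$ satisfies $\psi\geq1$ by convexity. Hence $g_l=-\dot\psi/\psi$ solves Eq.~\eqref{Riccati} on all of $I$. It is positive before $t_l$ and negative after it.

\subsection{Regular transformations that are not unitary}

Let $F$ and $U$ be bounded on $I$. This is true for any interval with compact closure in the Schwarzschild interior. It is also true for the entire effective interior of Ref.~\cite{AOS}, where $|p_c|$ has a positive minimum and $p_b$, $\Omega_b$, and $\Omega_c$ are bounded. Take $c_l=Al^p$, with $2\leq p\leq3$ and $A$ so large that $Q_l>0$ on $I$ for all $l$. Let $t_l$ tend to an end of $I$. The resulting DT is regular on $I$ and has no exceptional instants. Nevertheless, by Sec.~\ref{Single}, it is not implementable at any instant with $\dot F\neq0$.

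The obstructions of different steps can cancel. Take nested intervals $I\subset I''\subset I'$, each with compact closure in the next, and with $F$ and $U$ bounded on $I'$. Construct a first DT on $I'$ with $c_l^{(1)}=Al^2$, $A$ large, and a fixed zero to the right of the closure of $I''$. By Sec.~\ref{Away}, $V_l^{(1)}=-\lambda F+\mathcal{O}(l)$ uniformly on $I''$. We can then construct a second DT on $I''$ with $c_l^{(2)}=Al^2+l$, increased if necessary for finitely many $l$, and a fixed zero to the left of $I$. On $I$ the two signs are opposite, and the sum over $j$ in Eq.~\eqref{chain} is $\mathcal{O}(l^{-2})$. The chain is thus implementable throughout $I$, although its first step, and hence also its second, fails to be so wherever $\dot F\neq0$.

\subsection{Size of the exceptional set}

Suppose now that Eq.~\eqref{main} holds, that $Q_l>0$ on $I$, and that $c_l\lesssim l^{p+\epsilon}$ for some $p\geq3$ and every $\epsilon>0$. Choose a compact interval $J\subset I$ on which $\dot F\neq0$. Let the zeros $t_l$ run over the rational numbers in $J$, ordered by increasing denominator. A reduced fraction with denominator $q$ then has a label $l\lesssim q^2$.

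For large $l$ we have $c_l/2\leq Q_l\leq2c_l$ in a neighborhood of $J$. The inequality $\dot g_l\geq-Q_l$ and the sign of $g_l$ give $|g_l(t)|\leq2c_l|t-t_l|$ there. Consequently,
\begin{equation}\label{near}
|t-t_l|\leq\frac{1}{4\sqrt{c_l}}\quad\Longrightarrow\quad g_l^2\leq\frac{c_l}{4}\quad\Longrightarrow\quad\frac{\dot g_l^2}{c_l}\geq\frac{c_l}{16}.
\end{equation}
By Eq.~\eqref{pointwise}, the DT is not implementable at any $t\in J$ for which this happens infinitely often. Fix $s>p$. Since $\sqrt{c_l}=o(q^s)$, those instants include every irrational $t$ interior to $J$ that lies within $q^{-s}$ of a fraction with denominator $q$ for infinitely many $q$. The Jarn\'{\i}k-Besicovitch theorem \cite{Jarnik,Besicovitch} states that, for $s>2$, the numbers with this property form a set of Hausdorff dimension $2/s$ in every interval. Letting $s\to p$, we conclude that unitarity fails on a dense subset of $J$ of dimension at least $2/p$.

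For bounded $F$ and $U$, we may take $c_l=Al^3\ln^2l$ with $A$ large. This attains the bound $2/3$ of Sec.~\ref{Single}. For the whole Schwarzschild interior, we may take the constants in Eq.~\eqref{Chandra}. Indeed, Eq.~\eqref{well} and $\lambda\geq6$ give
\begin{equation}
-V_l\leq\frac{2\lambda^4}{M^2}\max_{x>0}\frac{x-6}{x^4}=\frac{\lambda^4}{1024M^2}<\frac{\lambda^4}{324M^2}\leq c_l,
\end{equation}
so that $Q_l>0$ everywhere. Here $p=8$, and the bound $1/4$ of Sec.~\ref{Classical} is attained. This example also shows that the subdominance of $\dot g_l$ assumed in Ref.~\cite{MTV} is an independent hypothesis, which does not follow from the growth of $c_l$.

\section{Conclusions}\label{Conclusions}

We have obtained exact conditions for the unitarity of DTs in the privileged Fock quantization of the interior of a nonrotating BH, for classical or effective backgrounds. For a single transformation, the sufficient condition of Ref.~\cite{MTV} is replaced with the necessary and sufficient condition \eqref{main}. The threshold drops from $l^5$ to $l^3$, and the asymptotic behavior of the Riccati solutions is derived instead of assumed. For chains, the criterion is Eq.~\eqref{chain}. When it fails, the chain still defines a unitary map, but onto a representation adapted to the new potential, which is then inequivalent to the massless one.

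In General Relativity, no growth hypothesis is needed for chains that are regular throughout the interior. The well of the potential near the singularity forces their constants far above the threshold. The only remaining obstruction comes from the zeros of the Riccati solutions, and we have found its maximal Hausdorff dimension. If the singularity is resolved in such a way that $F$ and $U$ stay bounded, this mechanism is absent. Equation~\eqref{main} is then a real restriction, which should be checked for the effective versions of the Chandrasekhar transformation considered in studies of isospectrality \cite{Iso}.

Let us also state the limits of the analysis. For chains whose smallest constants are of order $l^2$ and whose zeros accumulate, Eq.~\eqref{dim} does not ensure that ordinary instants exist. In that regime our conclusion at almost every instant covers only single transformations. Moreover, we have kept the period $L_0$ finite and the length of the chains independent of $l$. Finally, we have not treated the exterior region, where $F$ is negative and the massless representation used here is not defined for all modes.

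\end{document}
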